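# Absence of localization in quasiperiodic Hertzian chains and the area of their Hofstadter butterflies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear waves in a precompressed granular chain whose contact stiffnesses are sampled quasiperiodically from $B(x)=(1-a\cos x)^\kappa$, with $0<a<1$. Hertzian contacts give $\kappa=2/3$. For every $\kappa\in[0,1]$, every amplitude $a$, and every irrational frequency, we prove that the Lyapunov exponent vanishes on the whole spectrum. The spectrum is purely absolutely continuous for almost every phase, and its Lebesgue measure is exactly $4\min B$. The range of exponents is sharp: for each $\kappa\notin[0,1]$, some amplitudes and frequencies give a localization transition. The results for $\kappa\in[0,1]$ extend to an infinite-dimensional class of chains, namely those for which $1/B$ is a positive mixture of Poisson kernels. For these chains the Hofstadter butterfly has dimension 2, and time-averaged energy transport is ballistic.

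## 1. Introduction

In one dimension, weak random disorder localizes waves, but a quasiperiodic modulation need not. In the Aubry–André (AA) model [2], localization sets in only above a threshold amplitude. Martínez, Porter, and Kevrekidis [1] looked for this transition in precompressed granular chains and found it numerically in two chains with on-site modulation. They did not find it in their "model II", a chain of cylinders in which only the contacts are modulated. They asked whether inter-site modulation is generically unable to localize waves.

The rigorous results on the absence of localization that we know are of two kinds.

- For general analytic coefficients, they require weak modulation, an energy near the bottom of the spectrum, or explicit inequalities on the coefficients of a trigonometric polynomial [3–5].
- Complete phase diagrams are known for exactly solvable models, such as the AA model [6], the extended Harper model [7,8], and the generalized AA model [9,10]. There one can compute the Lyapunov exponent by sending the imaginary part of the phase to infinity, as in Avila's global theory [11].

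The second method covers a chain with sinusoidal *stiffness* ($\kappa=1$), which reduces to the generalized AA model. It does not cover the Hertzian chain, whose coefficients have branch points that approach the real axis as the modulation grows.

In this paper, we prove that model II has no localization transition at any amplitude or irrational frequency (Theorem 1). The proof applies to an infinite-dimensional class of chains and needs no smallness or arithmetic assumption. We then show that the phenomenon is not generic, and we find the exact range of $\kappa$ in which it holds (Theorem 2). Localization by modulated springs has been reported in other chains [12,13]; the new point is the sharp boundary. We also compute the Lebesgue measure of the spectrum exactly (Theorem 3).

The main step is to show that the Aubry dual of the chain has a reflection-positivity property, which forces the bands of every periodic approximant to overlap at all phases. We borrow the notion of a reflection-positive coupling from statistical mechanics [14]. We make the dual problem local by adding auxiliary fields, in the spirit of [15]. Comparing even and odd band edges is an idea from the AA model [16].

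Section 2 collects the facts that we use, and Section 3 introduces the chains. Section 4 treats localization, Section 5 the Hofstadter butterfly, and Section 6 energy transport. Section 7 concludes.

## 2. A brief review of quasiperiodic spring chains

Let $B$ be a positive real-analytic function on $\mathbb R/2\pi\mathbb Z$, and let $c=1/B$ be the compliance. Given a frequency $\xi$ and a phase $x$, set $\theta=2\pi\xi$ and $B_n=B(x+n\theta)$. A linear chain obeys $\ddot u=-H_{\xi,x}u$, where

$$
(H_{\xi,x}u)_n=B_n(u_n-u_{n-1})+B_{n+1}(u_n-u_{n+1}).
$$

We write $E=\omega^2$ for the spectral parameter and $\Sigma_\xi=\bigcup_x\operatorname{spec}H_{\xi,x}$. For irrational $\xi$, the spectrum does not depend on $x$.

If $Hu=Eu$, the contact forces $\sigma_n=B_n(u_n-u_{n-1})$ satisfy

$$
2\sigma_n-\sigma_{n+1}-\sigma_{n-1}=E\,c(x+n\theta)\,\sigma_n. \tag{2.1}
$$

In the variables $\sigma_n/\sqrt{B_n}$, this is the eigenvalue equation of the Jacobi operator $J_{\xi,x}$ with diagonal entries $2B_n$ and off-diagonal entries $-\sqrt{B_nB_{n+1}}$. If $(Tu)_n=\sqrt{B_n}(u_n-u_{n-1})$, then $H=T^*T$ and $J=TT^*$. Both $T$ and $T^*$ are injective on $\ell^2(\mathbb Z)$, so $H$ and $J$ are unitarily equivalent. Let $g(\lambda)=\langle \mathbf e_0,(J-\lambda)^{-1}\mathbf e_0\rangle$ be the diagonal Green's function.

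The transfer matrix of (2.1) and its complexified Lyapunov exponent are

$$
A_E(z)=\begin{pmatrix}2-Ec(z)&-1\\1&0\end{pmatrix},\qquad
L_\xi(E,\epsilon)=\lim_{n\to\infty}\frac1{2\pi n}\int_0^{2\pi}\ln\Big\|\prod_{j=n-1}^{0}A_E(x+i\epsilon+j\theta)\Big\|\,dx.
$$

The localization length is $1/L_\xi(E,0)$. An energy $E\in\Sigma_\xi$ is *subcritical* if $L_\xi(E,\epsilon)=0$ for all small $|\epsilon|$. We use the following known results.

**(R1)** [6,7,11] The function $L_\xi(E,\epsilon)$ is even and convex in $\epsilon$. It is jointly continuous in $(\xi,E,\epsilon)$ at points where $\xi$ is irrational or $A_E(\cdot+i\epsilon)$ is uniformly hyperbolic. For irrational $\xi$, it is piecewise affine in $\epsilon$ with integer slopes. If it is also constant near $\epsilon=0$ and $E\in\Sigma_\xi$, then $E$ is subcritical.

**(R2)** [16,17] The set $\Sigma_\xi$ is continuous in $\xi$ in the Hausdorff metric.

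**(R3)** [18–20] Let $\xi$ be irrational and $Z=\{E:L_\xi(E,0)=0\}\subset\Sigma_\xi$. For almost every $x$, we have $\arg g(E+i0)=\pi/2$ almost everywhere on $Z$. For every $x$, the absolutely continuous spectrum of $H$, and of its restriction to a half-line, is the essential closure of $Z$.

**(R4)** [8,21] For irrational $\xi$ and almost every $x$, the spectral measures are purely absolutely continuous on the set of subcritical energies.

**(R5)** [18] Let $\xi=p/q$ in lowest terms, and let $\Delta(E,z)$ be the trace of the product of transfer matrices over one period. Call $\sigma$ *$\tau$-periodic* if $\sigma_{n+q}=\tau\sigma_n$, where $\tau=\pm1$. A nonzero $\tau$-periodic solution exists exactly when $\Delta=2\tau$. For real $x$, the following hold.

- The spectrum is $\{E:|\Delta(E,x)|\le2\}$. It consists of $q$ consecutive bands $I_j(x)=[E_j^-,E_j^+]$, with $E_1^-=0$. Each has length at most $2\pi\max B/q$.
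- Inside each band $|\Delta|<2$. At one end $\Delta=2$, and at the other $\Delta=-2$.
- The two edges of each gap $[E_j^+,E_{j+1}^-]$, which may coincide, have the same $\tau$. Together they carry two independent $\tau$-periodic solutions.
- The problem $\sigma_0=\sigma_q=0$ has one simple eigenvalue $\mu_j$ in each of these $q-1$ gaps, and no others. The function $g(\lambda)$ is a constant multiple of $\prod_j(\lambda-\mu_j)/\sqrt{\Delta^2-4}$.

## 3. Granular chains with off-site quasiperiodicity

Model II of [1] is

$$
\ddot u_n=\alpha_n[\delta_n+u_{n-1}-u_n]_+^{3/2}-\alpha_{n+1}[\delta_{n+1}+u_n-u_{n+1}]_+^{3/2},
\qquad \alpha_n=\bar\alpha_1+\bar\alpha_2\cos(2\pi n\xi),
$$

with $\bar\alpha_1>\bar\alpha_2>0$. In equilibrium every contact carries the same load $f_0=\alpha_n\delta_n^{3/2}$. Linearizing therefore gives

$$
B_n=\tfrac32\alpha_n\delta_n^{1/2}=\tfrac32f_0^{1/3}\alpha_n^{2/3}.
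$$

After rescaling time, this is the profile

$$
B(x)=(1-a\cos x)^\kappa,\qquad 0<a<1, \tag{3.1}
$$

with $\kappa=2/3$, $a=\bar\alpha_2/\bar\alpha_1$, and phase $x=\pi$. More generally, a contact law with exponent $1/\kappa$ gives (3.1). Setting $\delta_n=1$ in $B_n$, as in the time integrations of [1], gives $\kappa=1$.

**Definition.** A profile $B$ is *reflection positive of width $h>0$* if there is a finite positive measure $\nu\ne0$ on $[0,e^{-h}]$ such that

$$
\frac1{B(x)}=\int P_r(x)\,d\nu(r),\qquad P_r(x)=\sum_{m\in\mathbb Z}r^{|m|}e^{imx}=\frac{1-r^2}{1-2r\cos x+r^2}.
$$

For such a profile, $c$ is even and analytic in $|\operatorname{Im}z|<h$, and $\min B=B(0)$.

The profile (3.1) is reflection positive for $0\le\kappa\le1$, with $\cosh h=1/a$. To see this, note that for $s\ge0$,

$$
\frac1{1+s-a\cos x}=\frac{P_r(x)}{\sqrt{(1+s)^2-a^2}},\qquad r+\frac1r=\frac{2(1+s)}a,\quad r\le e^{-h}.
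$$

Taking $s=0$ settles $\kappa=1$. The case $0<\kappa<1$ follows from

$$
y^{-\kappa}=\frac{\sin\pi\kappa}{\pi}\int_0^\infty\frac{s^{-\kappa}}{s+y}\,ds,
$$

and $\kappa=0$ corresponds to $P_0=1$.

## 4. Linear spectrum and localization

**Theorem 1.** *Let $B$ be reflection positive of width $h$, and let $\xi$ be irrational. Then*

$$
L_\xi(E,\epsilon)=0\qquad\text{for all }E\in\Sigma_\xi\text{ and }|\epsilon|<h.
$$

*For almost every phase, $H_{\xi,x}$ has purely absolutely continuous spectrum. For every phase, its absolutely continuous spectrum is $\Sigma_\xi$, and it has no exponentially decaying eigenmode.*

The theorem follows from a statement about periodic chains.

**Proposition 1.** *Let $B$ be reflection positive of width $h$, let $\xi=p/q$ in lowest terms, and let $1\le j\le q$.*

*(a) At the phase $x=0$, we have $\mu_j=E_{j+1}^-$ for $j<q$.*

*(b) For every real $x$, we have $I_j(0)\subset I_j(x)$.*

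*(c) There is an energy $E_j^*\in I_j(0)$ such that $|\Delta(E_j^*,z)|\le C_0$ whenever $|\cos qz|\le\frac12\sinh qh$. The constant $C_0$ is absolute.*

All three conclusions survive when $c$ converges locally uniformly in $|\operatorname{Im}z|<h$, after passing to a subsequence in (c). Approximating $\nu$ weakly, we may therefore assume in Sections 4.1–4.3 that the Fourier coefficients of $c$ are

$$
\hat c_m=\sum_{i=1}^d\nu_ie^{-s_i|m|},\qquad \nu_i>0,\quad h\le s_i<\infty. \tag{4.1}
$$

### 4.1. The dual problem

Fix $\tau=\pm1$ and $E>0$. The $\tau$-periodic sequences are spanned by the plane waves $e^{ikn}$ with $e^{ikq}=\tau$. These wavenumbers form a single orbit of the rotation by $\theta$, which we label symmetrically.

- For $\tau=1$, set $Y=\mathbb Z$ and $k(y)=y\theta$.
- For $\tau=-1$, choose an integer $m_0$ with $m_0p\equiv-1\pmod q$. Set $Y=\mathbb Z+m_0/2$ and $k(y)=\pi/q+(y+m_0/2)\theta$.

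In both cases $k(-y)\equiv-k(y)\pmod{2\pi}$ for $y\in Y$. Hence $K(y)=2-2\cos k(y)$ is even and $q$-periodic on $Y$. It vanishes only if $\tau=1$ and $y\in q\mathbb Z$.

For $|\operatorname{Im}z|<h$, write a $\tau$-periodic sequence as

$$
\sigma_n=\sum_{y\in Y/q\mathbb Z}e^{iyz}b(y)e^{ik(y)n},\qquad b(y+q)=\zeta\,b(y),\qquad \zeta=e^{-iqz}.
$$

Equation (2.1) at the phase $z$ becomes

$$
K(y)b(y)=E\sum_{y'\in Y}\hat c_{y-y'}\,b(y'). \tag{4.2}
$$

At $z=0$, the sequence $\sigma$ is even or odd exactly when $b$ is.

To make (4.2) local, define functions of a real variable $y$ by

$$
\phi_i(y)=\nu_i\sum_{y'\in Y}e^{-s_i|y-y'|}b(y'),\qquad \Phi=\sum_{i=1}^d\phi_i.
$$

The series converge because $|\operatorname{Im}z|<s_i$. With $w_i=1/(2s_i\nu_i)$, we obtain

$$
w_i(-\phi_i''+s_i^2\phi_i)=\sum_{y'\in Y}b(y')\,\delta(y-y')\quad(1\le i\le d),\qquad Kb=E\Phi\ \text{ on }Y. \tag{4.3}
$$

We call a continuous $\phi:\mathbb R\to\mathbb C^d$ a *solution* if it satisfies (4.3) for some sequence $b$. The equation $\phi_i''=s_i^2\phi_i$ has no nonzero periodic solution. Thus the $q$-periodic solutions of (4.3) correspond bijectively to the $\tau$-periodic solutions of (2.1) at $x=0$, and this correspondence preserves parity.

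Let $\ell=q/2$. Let $X=H^1([0,\ell];\mathbb C^d)$, with the additional constraint $\Phi(0)=0$ if $\tau=1$. Let $X_0$ be the subspace of functions that vanish at $0$ and $\ell$. On $X$, define the Hermitian form

$$
Q_E(\phi,\psi)=\sum_iw_i\int_0^\ell\big(\phi_i'\overline{\psi_i'}+s_i^2\phi_i\overline{\psi_i}\big)\,dy
-E\sum_{\substack{y\in Y\cap[0,\ell]\\K(y)\ne0}}\chi(y)\,\frac{\Phi(y)\overline{\Psi(y)}}{K(y)}.
$$

Here $\Psi=\sum_i\psi_i$, and $\chi=\frac12$ at the endpoints $0,\ell$ and $\chi=1$ elsewhere. We write $Q_E(\phi)=Q_E(\phi,\phi)$.

Every solution $\phi$ restricts to an element of $X$. For $\psi\in X$, integration by parts gives

$$
Q_E(\phi,\psi)=\langle\phi'(\ell),\psi(\ell)\rangle_w-\langle\phi'(0),\psi(0)\rangle_w. \tag{4.4}
$$

In this formula $\langle\mathbf u,\mathbf v\rangle_w=\sum_iw_i\mathbf u_i\overline{\mathbf v_i}$, and $\phi'$ denotes the mean of the two one-sided derivatives. The half-jumps of the derivative at the endpoints account for the weights $\chi=\frac12$.

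### 4.2. Positivity

Let $N(E)$ and $N_0(E)$ be the numbers of negative directions of $Q_E$ on $X$ and on $X_0$. Since $X_0\subset X$, we have $N\ge N_0$.

**Lemma 1.** *Part (a) of Proposition 1 holds. Moreover, if $E$ is interior to a band $I_j(0)$, then $Q_E(\phi)>0$ for every nonzero $\phi\in X$ that is $Q_E$-orthogonal to $X_0$.*

*Proof.* We first identify the kernels of $Q_E$. By (4.4), an even $q$-periodic solution is a null vector on $X$, and an odd one is a null vector on $X_0$.

Conversely, extend a null vector on $X$ evenly, or a null vector on $X_0$ oddly, and then periodically. Consider the analogue of $Q_E$ over a full period. The extension is orthogonal to periodic test functions of its own parity by assumption, and to those of the opposite parity by symmetry. This is the weak form of (4.3). When $\tau=1$, the value $b(0)$ is the Lagrange multiplier of the constraint $\Psi(0)=0$.

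The form $Q_E$ is an inner product minus $E$ times a nonnegative form of finite rank. Its number of negative directions is therefore the sum of the dimensions of the kernels of $Q_{E'}$ over $0<E'<E$. So $N(E)$ counts the even $\tau$-periodic modes at $x=0$ with eigenvalue in $(0,E)$, and $N_0(E)$ counts the odd ones.

At $x=0$, the coefficients in (2.1) are even in $n$, so every solution with $\sigma_0=0$ is odd. If also $\sigma_q=0$, then $\sigma_{n+q}=\lambda\sigma_n$ for some $\lambda$, and oddness gives $\lambda=\lambda^{-1}$. Conversely, an odd periodic or antiperiodic solution vanishes at $0$ and $q$. By (R5), each gap thus carries exactly one odd mode, with eigenvalue $\mu_j$, and one even mode.

In an open gap of sign $\tau$, the difference $N-N_0$ is $+1$ if the lower edge is even and $-1$ if it is odd. Since $N\ge N_0$, the lower edge is even. This proves (a), which is trivial for closed gaps.

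Now let $E$ be interior to a band. Then $N(E)=N_0(E)$, and $Q_E$ is nondegenerate on $X$. Choose a negative-definite subspace $V\subset X_0$ of dimension $N(E)$. Suppose that $\phi\ne0$ is orthogonal to $X_0$ and that $Q_E(\phi)\le0$. Then $\phi\notin V$, and $Q_E\le0$ on the space $V\oplus\mathbb C\phi$ of dimension $N(E)+1$. This is impossible for a nondegenerate form with $N(E)$ negative directions. ∎

The function $\Delta(E,\cdot)$ is $2\pi/q$-periodic by cyclicity of the trace, and it is even because $c$ is even. Hence

$$
\Delta(E,z)=F_E(\cos qz),
$$

where $F_E$ is holomorphic on $\Omega=\{\cos qz:|\operatorname{Im}z|<h\}$. This set is the interior of the ellipse with semiaxes $\cosh qh$ and $\sinh qh$.

**Lemma 2.** *Let $E$ be interior to a band $I_j(0)$. If $W\in\Omega$ and $F_E(W)=\pm2$, then $W$ is real and $W>1$.*

*Proof.* Write $W=\cos qz=(\zeta+\zeta^{-1})/2$ and $F_E(W)=2\tau$. Since $|F_E(1)|<2$, we have $\zeta\ne1$. Section 4.1 gives a nonzero solution with $\phi(y+q)=\zeta\phi(y)$.

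The functions $\phi^\pm(y)=\phi(y)\pm\phi(-y)$ are also solutions, and they do not both vanish on $[0,\ell]$. By (4.4), they are orthogonal to $X_0$. Their boundary data satisfy $(\phi^+)'(0)=0$, $\phi^-(0)=0$, and

$$
\phi^\pm(\ell)=(\zeta\pm1)\,\phi(-\ell),\qquad(\phi^\pm)'(\ell)=(\zeta\mp1)\,\phi'(-\ell).
$$

With $\gamma=\langle\phi'(-\ell),\phi(-\ell)\rangle_w$, formula (4.4) gives

$$
Q_E(\phi^\pm)=(\zeta\mp1)\,\overline{(\zeta\pm1)}\,\gamma.
$$

By Lemma 1, at least one of these two numbers is positive. Hence $\gamma\ne0$ and $\zeta\ne-1$.

Set $\psi^\pm=\phi^\pm/(\zeta\pm1)$. Then

$$
Q_E(\psi^+)=\frac{\zeta-1}{\zeta+1}\,\gamma,\qquad Q_E(\psi^-)=\frac{\zeta+1}{\zeta-1}\,\gamma.
$$

Both numbers are nonzero, so both are positive by Lemma 1. The functions $\psi^+$ and $\psi^-$ agree at $\ell$, and $(\psi^+)'(0)=0$. Thus (4.4) gives $Q_E(\psi^+,\psi^--\psi^+)=0$. Applying Lemma 1 to $\psi^--\psi^+$, we find

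$$
Q_E(\psi^-)=Q_E(\psi^+)+Q_E(\psi^--\psi^+)\ge Q_E(\psi^+).
$$

Therefore

$$
\frac{W+1}{W-1}=\Big(\frac{\zeta+1}{\zeta-1}\Big)^2=\frac{Q_E(\psi^-)}{Q_E(\psi^+)}\in[1,\infty),
$$

which forces $W>1$. ∎

### 4.3. Proof of Proposition 1

Part (a) was proved in Lemma 1.

By Lemma 2, the interior of $I_j(0)$ contains no band edge at any real phase. The edges of $I_j(x)$ are continuous in $x$, so (b) follows.

For (c), let $E_\tau$ be the endpoint of $I_j(0)$ at which $F_{E_\tau}(1)=2\tau$. If $F_{E_\tau}$ is constant for some $\tau$, take $E_j^*=E_\tau$. Assume now that neither function is constant.

For $E$ interior to $I_j(0)$, the zeros of $F_E^2-4$ in $\Omega$ are isolated and lie in $(1,\cosh qh)$. Let $U_\tau$ be the set of interior energies for which such a zero exists and the smallest one satisfies $F_E=2\tau$. The sets $U_{+1}$ and $U_{-1}$ are disjoint.

*Each $U_\tau$ is open.* Let $E_0\in U_\tau$ have smallest zero $W_0$. For some small $\delta>0$ and all $E$ near $E_0$, the function $F_E$ omits $-2\tau$ on $[1,W_0+\delta]$. By Hurwitz's theorem, for $E$ close enough to $E_0$ it takes the value $2\tau$ within distance $\delta$ of $W_0$. By Lemma 2, it does so at a real point. Thus $E\in U_\tau$.

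*Each $U_\tau$ is nonempty.* The same argument, with $E_0=E_\tau$ and $W_0=1$, shows that all interior energies near $E_\tau$ belong to $U_\tau$.

An interval is connected, so some interior energy $E_j^*$ lies in neither set. The function $F_{E_j^*}$ then omits both $2$ and $-2$ on $\Omega$, which contains the disk $|W|<\sinh qh$. Also $|F_{E_j^*}(0)|\le2$, by (b). Schottky's theorem now bounds $F_{E_j^*}$ by an absolute constant $C_0\ge2$ on the disk of half the radius. ∎

### 4.4. Proof of Theorem 1

Fix $E\in\Sigma_\xi$ and $|\epsilon|<h$, and let $p/q\to\xi$. By (R2), the distance from $E$ to some band $I_j(x)$ of the periodic chain tends to zero. By Proposition 1(b), this band contains $E_j^*$. Its length is $O(1/q)$, so $E_j^*\to E$.

For large $q$ and all real $x$,

$$
|\cos q(x+i\epsilon)|\le\cosh q\epsilon\le\tfrac12\sinh qh.
$$

By Proposition 1(c), the transfer matrix over one period at energy $E_j^*$ has spectral radius at most $C_0+1$ on the line $\operatorname{Im}z=\epsilon$. Hence

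$$
0\le L_{p/q}(E_j^*,\epsilon)\le q^{-1}\ln(C_0+1).
$$

Continuity at irrational frequencies (R1) gives $L_\xi(E,\epsilon)=0$.

Pure absolute continuity for almost every phase follows from (R4). By (R3), the absolutely continuous spectrum is then $\Sigma_\xi$ for every phase. Finally, unique ergodicity implies that the transfer matrices grow subexponentially, uniformly in the phase [22]. They have determinant one, so no nonzero solution decays exponentially. ∎

### 4.5. A localization transition for the remaining exponents

If $\kappa\notin[0,1]$, the profile (3.1) satisfies $\max B>2$ for $a$ close to $1$.

**Theorem 2.** *Let $B$ be given by (3.1), with $\kappa\notin[0,1]$ and $\max B>2$. Let $I\subset(4,2\max B)$ be a compact interval of positive length. For every irrational $\xi$ sufficiently close to $1/2$, the interval $I$ meets $\Sigma_\xi$, and $L_\xi(E,0)>0$ on $I$. In contrast, all sufficiently small energies in $\Sigma_\xi$ are subcritical.*

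Together with Theorem 1, this shows that the Lyapunov exponent of (3.1) vanishes on the spectrum for all amplitudes and all irrational frequencies **if and only if $0\le\kappa\le1$**.

*Proof.* We start at $\xi=1/2$, where

$$
\Delta(E,x)=(2-Ec(x))(2-Ec(x+\pi))-2.
$$

This function is even and $\pi$-periodic in $x$. For $4<E<2\max B$, we have $\Delta(E,0)<-2$ and $\Delta(E,\pi/2)>2$. Therefore $I\subset\Sigma_{1/2}$, and $L_{1/2}(E,0)>0$ on $I$.

We claim that, for $E\in I$ and real $x$,

$$
|\Delta(E,x)|\le2\quad\Longrightarrow\quad\partial_x\Delta(E,x)\ne0. \tag{4.5}
$$

It suffices to consider $0<x<\pi/2$. Put $S=B(x)+B(x+\pi)$ and $D=|B(x)-B(x+\pi)|$. Since $B$ is a strictly convex and strictly monotone function of $\cos x$, we have $S'<0$ and $D'<0$.

For $\beta\in[0,1]$, the equation $\Delta=4\beta-2$ is equivalent to

$$
E=S\pm\sqrt{\beta S^2+(1-\beta)D^2}.
$$

The lower root is at most $S-D<2$, so $E$ is the upper root. For fixed $\beta$, this root has a strictly negative derivative in $x$. Moreover, $\partial_E\Delta=2(E-S)c(x)c(x+\pi)>0$ there. Implicit differentiation proves (4.5).

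By (4.5) and compactness, $\Delta(E,x+i\epsilon)\notin[-2,2]$ for all $E\in I$, all real $x$, and all sufficiently small $\epsilon>0$. The period-two cocycle is thus uniformly hyperbolic on these lines.

The exponent $L_{1/2}(E,\epsilon)$ is half the mean logarithm of the spectral radius of the two-step matrix, so it is continuous up to $\epsilon=0$. Fix $\epsilon>0$ so small that

$$
2L_{1/2}(E,\epsilon)-L_{1/2}(E,2\epsilon)>0\quad\text{on }I.
$$

By (R1), this inequality persists for $\xi$ near $1/2$. Convexity then gives

$$
L_\xi(E,0)\ge2L_\xi(E,\epsilon)-L_\xi(E,2\epsilon)>0\quad\text{on }I.
$$

By (R2), $I$ meets $\Sigma_\xi$ for $\xi$ near $1/2$.

Finally, fix an irrational $\xi$. The matrix $A_0$ is constant and parabolic, so $L_\xi(0,\epsilon)=0$. By continuity, $L_\xi(E,\epsilon)<\epsilon$ for small $E$. By convexity, the right slope of $L_\xi(E,\cdot)$ at zero is a nonnegative integer less than $1$, so it vanishes. By (R1), all small $E\in\Sigma_\xi$ are subcritical. ∎

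For $\kappa=-1$, a transition occurs at every irrational frequency. In this case (2.1) is the AA equation, and its known Lyapunov exponent [6] is $\max\{0,\ln(aE/2)\}$ on the spectrum. Since $\max\Sigma_\xi\ge2\max B=2/(1-a)$, the spectrum extends past the threshold $E=2/a$ whenever $a>1/2$.

## 5. Hofstadter butterfly

The butterfly of the chain is the compact set $\{(\xi,E):0\le\xi\le1,\ E\in\Sigma_\xi\}$.

**Theorem 3.** *Let $B$ be reflection positive. For rational $\xi$, the set $\bigcap_x\operatorname{spec}H_{\xi,x}$ has Lebesgue measure $4\min B$. For every irrational $\xi$,*

$$
|\Sigma_\xi|=4\min B,
$$

*and, for $\lambda>4\max B$,*

$$
\int_{\Sigma_\xi}\frac{dE}{\lambda-E}=2\ln\big\langle\mathbf e_0,\lambda(\lambda-J_{\xi,0})^{-1}\mathbf e_0\big\rangle. \tag{5.1}
$$

*In particular, the butterfly has area $4\min B$, and its Hausdorff and Minkowski–Bouligand dimensions equal $2$.*

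*Proof.* For any $\xi$ and $x$, set

$$
\Xi(E)=1-\pi^{-1}\arg g(E+i0)\in[0,1].
$$

This function vanishes above the spectrum. Since $J\ge0$, the exponential Herglotz representation [18] and its first term at large $\lambda$ read

$$
\ln(-\lambda g(\lambda))=\int_0^\infty\frac{\Xi(E)}{\lambda-E}\,dE,\qquad\int_0^\infty\Xi(E)\,dE=J_{00}=2B(x). \tag{5.2}
$$

First let $\xi=p/q$ and $x=0$, and write $\Lambda_{p/q}=\operatorname{spec}H_{p/q,0}$. By Proposition 1(b), this is the intersection of the spectra over all phases. By (R5), $\Xi=\frac12$ inside the bands. In each open gap, $g$ is increasing, and by Proposition 1(a) it tends to zero at the upper edge. Thus $g<0$ and $\Xi=0$ in the gaps. Now (5.2) gives $|\Lambda_{p/q}|=4B(0)$, together with (5.1) for the set $\Lambda_{p/q}$.

Next let $\xi$ be irrational. By Theorem 1 and (R3), for almost every $x$ we have $\Xi=\frac12$ almost everywhere on $\Sigma_\xi$. So (5.2) gives $|\Sigma_\xi|\le4B(x)$ for almost every $x$, and hence $|\Sigma_\xi|\le4B(0)$.

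As $p/q\to\xi$, the sets $\Lambda_{p/q}$ eventually lie in any given neighborhood of the compact set $\Sigma_\xi$, by (R2). Therefore $|\Lambda_{p/q}\setminus\Sigma_\xi|\to0$. It follows that $|\Sigma_\xi|=4B(0)$, and that the indicator of $\Lambda_{p/q}$ converges to that of $\Sigma_\xi$ in $L^1$. Also $J_{p/q,0}\to J_{\xi,0}$ strongly, so (5.1) passes to the limit. The area follows from Fubini's theorem. ∎

The upper bound in this proof is of Deift–Simon type [23], and it bounds $|Z|$ for every profile. Reflection-positive chains therefore have the largest pass band that their weakest contact allows. For model II, the set of squared frequencies has measure

$$
|\Sigma_\xi|=6f_0^{1/3}(\bar\alpha_1-\bar\alpha_2)^{2/3}.
$$

The dimensions below $2$ that box counting gave for model II in [1] are thus effects of finite resolution. The area, however, does decrease monotonically with $\bar\alpha_2$.

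Expanding (5.1) in $1/\lambda$ gives every moment of Lebesgue measure on $\Sigma_\xi$ as a polynomial in the stiffnesses. For example, the center of mass of $\Sigma_\xi$ is $B(0)+B(2\pi\xi)$. For the AA model, the measure of the intersection spectrum was found in [16] and its moments in [24].

## 6. Energy transport

Consider the linear chain on $n\ge1$ with a wall $u_0=0$. Strike the first particle, so that $u(0)=0$ and $\dot u(0)=\mathbf e_1$. The energies $\mathcal E_n=\frac12\dot u_n^2+\frac12B_n(u_n-u_{n-1})^2$ sum to $\frac12$, and their normalized second moment is

$$
m_2(t)=2\sum_{n\ge1}(n-1)^2\mathcal E_n(t).
$$

**Corollary 1.** *If $B$ is reflection positive and $\xi$ is irrational, then for every phase there is a constant $C$ such that, for all large $T$,*

$$
C^{-1}T^2\le\frac1T\int_0^Tm_2(t)\,dt\le CT^2.
$$

*Proof.* We have $\dot{\mathcal E}_n=\sigma_{n+1}\dot u_n-\sigma_n\dot u_{n-1}$ and $|\sigma_{n+1}\dot u_n|\le C(\mathcal E_n+\mathcal E_{n+1})$. Summation by parts and the Cauchy–Schwarz inequality give $\dot m_2\le C(1+\sqrt{m_2})$. This proves the upper bound.

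For the lower bound we adapt the argument of Guarneri and Last [25]. Let $H^+$ be the half-line operator. Let $\mu$ be the spectral measure of its cyclic vector $\mathbf e_1$, with orthonormal polynomials $\varphi_n$ corresponding to $\mathbf e_n$. By Theorems 1 and 3 and (R3), there is a Borel set $G\subset(0,\infty)$ with $\mu(G)>0$ on which $\mu$ has a bounded density.

We have $\dot u(t)=\cos(t\sqrt{H^+})\mathbf e_1$. Put $v(t)=1_G(H^+)\dot u(t)$. Plancherel's theorem in the variable $\sqrt E$ gives, uniformly in $n$,

$$
\int_0^\infty v_n(t)^2\,dt\le C_1\int_G\varphi_n^2\,d\mu\le C_1.
$$

By the Riemann–Lebesgue lemma,

$$
\langle\dot u,v\rangle=\int_G\cos^2(t\sqrt E)\,d\mu\longrightarrow\tfrac12\mu(G).
$$

Since $\|\dot u\|,\|v\|\le1$, for any $\delta>0$ we also have

$$
\langle\dot u,v\rangle\le\|1_{n\le\delta T}\,v\|+\|1_{n>\delta T}\,\dot u\|.
$$

The average of the first term over $[0,T]$ is at most $\sqrt{C_1\delta}$. Choose $\delta$ so that this equals $\mu(G)/4$. The average of $\|1_{n>\delta T}\dot u\|^2$ is then at least $\mu(G)^2/16-o(1)$, which proves the lower bound. ∎

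The slower spreading reported in [1] for 21 particles therefore does not describe the long-time behavior of the infinite linearized model II at irrational frequencies.

## 7. Conclusions

We proved that the linearized Hertzian chain with sinusoidally modulated contact coefficients has no localization transition at any amplitude or irrational frequency. The cause is reflection positivity of its compliance. Every power-law contact with exponent at least $1$ shares this property, whereas every sublinear power law admits a transition. Inter-site modulation can therefore localize waves, which answers the question of [1] in the negative. For reflection-positive chains, we also found the exact measure of the spectrum and showed that time-averaged energy transport is ballistic. Equation (2.1) also describes a chain with equal springs and masses $c(x+n\theta)$, so the spectral results cover modulated masses as well.

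Several questions are not settled here. We obtain pure absolute continuity only for almost every phase, although the other conclusions hold for all phases. For general $\kappa\notin[0,1]$, we establish the transition only at frequencies near $1/2$. We have not treated the degenerate amplitude $a=1$, modulation with several frequencies, or the nonlinear dynamics.
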